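\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the overlap gap property for planted principal submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $N\times N$ GOE matrix in which the entries of a hidden $N\rho\times N\rho$ principal submatrix are raised by $\lambda/N$. Using a Parisi-type formula, Gamarnik, Jagannath and Sen showed that for small $\rho$ the likelihood has the \emph{overlap gap property} when $C_1\sqrt{\frac1\rho\log\frac1\rho}<\lambda<\rho^{-\alpha}$, for any $C_1>2$ and $\alpha<2-\sqrt2$. We give a short, elementary proof of their theorem. Its main step compares one planted coordinate with the unplanted ones by shifting a single row and column of the noise. The proof covers every $\alpha<1$, and comes within a factor of order $\sqrt{\log(1/\rho)}$ of the spectral threshold $\lambda=1/\rho$.
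\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the likelihood landscape of the planted principal submatrix model. The data is the symmetric $N\times N$ matrix
\begin{equation}\label{eq:model}
A=\frac{\lambda}{N}vv^T+W,
\end{equation}
where $\lambda>0$ and $v\in\{0,1\}^N$ is the indicator of an unknown set $U\subset[N]$ of size $k$. The noise $W$ is a GOE matrix: its entries on and above the diagonal are independent centered Gaussians, of variance $2/N$ on the diagonal and $1/N$ elsewhere. We take $k\approx N\rho$, send $N\to\infty$ with $\rho$ and $\lambda$ fixed, and are interested in small $\rho$.

Two scales govern the recovery of a constant fraction of $U$. The maximum likelihood estimator succeeds once $\lambda$ exceeds a constant multiple of $\sqrt{\frac1\rho\log\frac1\rho}$, and a spectral method succeeds above $\lambda=1/\rho$ \cite{GJS}. Between these scales the problem is expected to have a computationally hard phase \cite{LKZ}. As evidence for this, Gamarnik, Jagannath and Sen \cite{GJS} showed that in part of this range the best likelihood attainable at a given overlap with $v$ is not monotone in the overlap. Their argument rests on replica symmetry breaking and the Parisi PDE. We show here that permutation symmetry and standard Gaussian inequalities suffice.

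\subsection{Results}
For $q\in[0,\rho]$, let $k=k_N$ and $\ell_N$ be the integers nearest to $N\rho$ and $Nq$, with ties rounded down. Writing $(\cdot,\cdot)$ for the Euclidean inner product and $\one$ for the all-ones vector, set
\[
\Sigma_N=\{\sigma\in\{0,1\}^N:(\sigma,\one)=k_N\},\qquad
\Sigma_N(q)=\{\sigma\in\Sigma_N:(\sigma,v)=\ell_N\}.
\]
We assume throughout that $\rho\le1/4$ and $N\ge2$, so that these sets are non-empty. Up to constants, the log-likelihood of $\sigma\in\Sigma_N$ is
\[
(\sigma,A\sigma)=H_N(\sigma)+\frac\lambda N(\sigma,v)^2,\qquad\text{where } H_N(\sigma)=(\sigma,W\sigma).
\]
The \emph{constrained energy} at overlap $q$ is
\begin{equation}\label{eq:energy}
E(q)=E(q;\rho,\lambda)=\lim_{N\to\infty}\frac1N\max_{\sigma\in\Sigma_N(q)}(\sigma,A\sigma).
\end{equation}
We prove in Proposition \ref{prop:limit} that this limit exists almost surely and is deterministic. The following is \cite[Definition 1.3]{GJS}.

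\begin{defn}\label{def:ogp}
The model \eqref{eq:model} has the \emph{$\varepsilon$-overlap gap property} if one can find $w<x<y<\rho$ satisfying
\begin{enumerate}
\item $w<\rho^2<x$ and $y<\rho^{1+\varepsilon}$;
\item $\max\{E(w),E(y)\}<E(x)$;
\item $\sup_{(w,\varepsilon\rho]}E<\sup_{[\varepsilon\rho,\rho]}E$.
\end{enumerate}
\end{defn}

Thus $E$ has a local maximum at an overlap much smaller than $\rho$, and this maximum is not global. Our result is the following.

\begin{thm}\label{thm:main}
Let $C_1>2$ and $0<\varepsilon<\sqrt{1-2/C_1}$. There is a $\rho_0=\rho_0(C_1,\varepsilon)>0$ such that the model \eqref{eq:model} has the $\varepsilon$-overlap gap property whenever $\rho<\rho_0$ and
\begin{equation}\label{eq:range}
C_1\sqrt{\frac1\rho\log\frac1\rho}<\lambda\le\frac{1}{12\rho\sqrt{\log(1/\rho)}}.
\end{equation}
\end{thm}

For any $\alpha<1$, the upper limit in \eqref{eq:range} exceeds $\rho^{-\alpha}$ once $\rho$ is small. Theorem \ref{thm:main} therefore contains the main theorem of \cite{GJS}, their Theorem 1.4, which treats $C_1\sqrt{\frac1\rho\log\frac1\rho}<\lambda<\rho^{-\alpha}$ for $\alpha<2-\sqrt2$.

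\subsection{Comparison with existing results}
The closest work is \cite{GJS}, whose proof is the only one we know in the regime of linear sparsity. It derives a two-species Parisi formula by Guerra's interpolation and the Aizenman--Sims--Starr scheme, passes to zero temperature by $\Gamma$-convergence, and estimates $E'(q)$ through an associated diffusion.\footnote{We follow the numbering of the arXiv version of \cite{GJS}. Section 5 of that version uses the bound $\rho-s\le(\rho^2-s^2)/(2\rho)$ for $s\in[0,\rho]$. This bound holds with $\rho$ in place of $2\rho$, but not as written, and the constant enters the exponent $2-\sqrt2$. Our proof does not use this step, and it confirms the theorem as stated.} That route gives a formula for $E$, which ours does not. The authors also ask whether the overlap gap property holds for all $\sqrt{\frac1\rho\log\frac1\rho}\ll\lambda\ll\frac1\rho$. Theorem \ref{thm:main} gives a positive answer except in a window of multiplicative width $O(\sqrt{\log(1/\rho)})$ at the upper end.

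For $k=o(N)$, overlap gaps were established by Ben Arous, Wein and Zadik \cite{BWZ} and by Chen, Sheehan and Zadik \cite{CSZ}, following the work of Gamarnik and Zadik \cite{GZ} on planted cliques. These proofs match a first moment upper bound with a delicate second moment lower bound on the maximum of the noise. Our argument needs no lower bound on that maximum. Setting $k=N\rho$ formally in \cite{CSZ} suggests that the gap persists up to about $\lambda=\rho^{-3/2}$, so we do not expect \eqref{eq:range} to be sharp.

\subsection{Technical Contributions}
The difficulty is to show that the maximum of $H_N$ drops by a definite amount when the overlap is forced above $\rho^2$. We approach this by giving each planted coordinate a small reward $\mu$, and showing that the maximizer still has overlap $O(\rho^2)$.

Two observations give this. First, if we withdraw the reward from a single planted coordinate, then that coordinate is exchangeable with all the unplanted ones, and so it is selected with probability at most about $\rho$. Second, since $(\sigma,\one)$ is constant on $\Sigma_N$, restoring the reward is the same as adding a constant to one row and one column of $W$. For $\mu$ slightly smaller than $\rho$, this shift increases a probability bound of order $\rho$ by only a constant factor.

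The tools themselves are classical. The reward plays the role of the Lagrange multipliers of \cite{GJS}, and singling out one coordinate is in the spirit of the cavity method. The shift is controlled by the usual H\"older bound for a change of measure, which is a property of the R\'enyi divergence \cite{vEH}. We obtain the limit \eqref{eq:energy} by a zero-temperature form of the argument of Guerra and Toninelli \cite{GT}. Condition (3) of Definition \ref{def:ogp} is checked by the same first moment bound as in \cite{GJS}.

\subsection*{Outline}
Section \ref{sec:ogp} deduces Theorem \ref{thm:main} from two propositions about the noise. Section \ref{sec:drop} contains the main step, which is the proof of Proposition \ref{prop:drop}. Section \ref{sec:limit} proves Proposition \ref{prop:limit}.

\section{Proof of the overlap gap property}\label{sec:ogp}
From now on, write
\[
L=\log\frac1\rho>1,\qquad g_N(q)=\frac1N\,\E\max_{\sigma\in\Sigma_N(q)}H_N(\sigma).
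\]
The law of $W$ is invariant under simultaneous permutations of rows and columns, so $g_N$ does not depend on the choice of $U$. The first proposition collects the soft properties of its limit.

\begin{prop}\label{prop:limit}
The limit $g(q)=\lim_N g_N(q)$ exists for each $q\in[0,\rho]$, and \eqref{eq:energy} holds almost surely with $E(q)=g(q)+\lambda q^2$. The function $g$ is continuous, $g(\rho)=0$, and
\begin{equation}\label{eq:top}
\max_{[0,\rho]}g=g(\rho^2)=\lim_{N\to\infty}\frac1N\,\E\max_{\sigma\in\Sigma_N}H_N(\sigma)\le2\rho^{3/2}\sqrt{L+1}.
\end{equation}
\end{prop}

The second says that $g$ falls at least linearly once the overlap exceeds $6\rho^2$.

\begin{prop}\label{prop:drop}
For all $q\in[0,\rho]$,
\[
g(q)\le g(\rho^2)-\frac{2\rho}{\sqrt L}\,(q-6\rho^2).
\]
\end{prop}

We postpone both proofs and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
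Since $\varepsilon<1$ and $C_1(1-\varepsilon^2)>2$, we may take $\rho$ so small that
\begin{equation}\label{eq:small}
\rho<\varepsilon,\qquad 12\rho^2<\rho^{1+\varepsilon},\qquad C_1(1-\varepsilon^2)\sqrt L\ge2\sqrt{L+1}.
\end{equation}
Set $w=\rho^2/2$ and $y=12\rho^2$. By \eqref{eq:top}, $g(w)\le g(\rho^2)$, and hence $E(w)<E(\rho^2)$. By Proposition \ref{prop:drop} and the upper bound in \eqref{eq:range},
\[
E(y)-E(\rho^2)<\lambda y^2-\frac{2\rho}{\sqrt L}\cdot\frac y2=y\Big(12\lambda\rho^2-\frac{\rho}{\sqrt L}\Big)\le0.
\]
As $E$ is continuous, any $x\in(\rho^2,y)$ close enough to $\rho^2$ has $E(x)>\max\{E(w),E(y)\}$. This gives conditions (1) and (2). Finally, by \eqref{eq:top}, \eqref{eq:small} and the lower bound in \eqref{eq:range},
\[
\sup_{(w,\varepsilon\rho]}E\le\lambda\varepsilon^2\rho^2+2\rho^{3/2}\sqrt{L+1}<\lambda\rho^2=E(\rho),
\]
which gives condition (3).
\end{proof}

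\section{Bounds on the overlap under an external field}\label{sec:drop}
In this section we prove Proposition \ref{prop:drop}. A direct computation gives
\begin{equation}\label{eq:cov}
\E H_N(\sigma)H_N(\tau)=\frac2N(\sigma,\tau)^2.
\end{equation}
In particular, $H_N(\sigma)-H_N(\tau)$ is a non-degenerate Gaussian for distinct $\sigma,\tau\in\Sigma_N$. Fix $\mu=2\rho/\sqrt L$. For $T\subset[N]$, the maximizer
\[
\sigma^T=\sigma^T(W)=\operatorname*{argmax}_{\sigma\in\Sigma_N}\Big\{(\sigma,W\sigma)+\mu\sum_{j\in T}\sigma_j\Big\}
\]
is then almost surely unique.

\begin{lem}\label{lem:field}
We have $\limsup_{N\to\infty}\frac1N\E(\sigma^U,v)\le6\rho^2$.
\end{lem}

\begin{proof}
Fix $i\in U$. Let $T=U\setminus\{i\}$, and let $\cE$ be the set of symmetric matrices $X$ for which $\sigma^T_i(X)=1$. The law of $\sigma^T(W)$ is invariant under permutations of the $N-k+1$ coordinates outside $T$. These coordinates include $i$, and at most $k$ of them equal one. Hence
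\begin{equation}\label{eq:sym}
\prob(W\in\cE)\le\frac{k}{N-k+1}.
\end{equation}

We now restore the field at $i$. With $\mathbf e_i$ the $i$th standard basis vector, let
\[
B=\frac{\mu}{2k}\big(\mathbf e_i\one^T+\one\mathbf e_i^T\big).
\]
Then $(\sigma,B\sigma)=\mu\sigma_i$ for every $\sigma\in\Sigma_N$, so that $\sigma^U(W)=\sigma^T(W+B)$. The density of $W$ is proportional to $\exp(-\frac N4\tr W^2)$, and therefore
\[
\prob(\sigma^U_i=1)=\prob(W+B\in\cE)=\E\big[\one_{\{W\in\cE\}}\,e^{Z-a^2/2}\big].
\]
Here $Z=\frac N2\tr(BW)$ is a centered Gaussian with variance
\[
a^2=\frac N2\tr B^2=\frac{\mu^2N(N+1)}{4k^2}\longrightarrow\frac{\mu^2}{4\rho^2}=\frac1L.
\]
Since $\E e^{L(Z-a^2/2)}=e^{L(L-1)a^2/2}$, H\"older's inequality with exponent $L$ and \eqref{eq:sym} yield
\[
\prob(\sigma^U_i=1)\le\Big(\frac{k}{N-k+1}\Big)^{1-1/L}e^{La^2/2}.
\]
The right side does not depend on $i$. Using $\rho^{-1/L}=e$ and $\rho\le1/4$, we see that its limit is
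\[
\Big(\frac{\rho}{1-\rho}\Big)^{1-1/L}e^{1/2}\le\frac43e^{3/2}\rho<6\rho.
\]
Summing over the $k$ indices $i\in U$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drop}]
By the definition of $\sigma^U$,
\[
\max_{\Sigma_N(q)}H_N+\mu\ell_N\le H_N(\sigma^U)+\mu(\sigma^U,v)\le\max_{\Sigma_N}H_N+\mu(\sigma^U,v).
\]
Take expectations, divide by $N$, and let $N\to\infty$. By \eqref{eq:top} and Lemma \ref{lem:field}, we obtain $g(q)+\mu q\le g(\rho^2)+6\mu\rho^2$.
\end{proof}

\section{Existence of the constrained energy}\label{sec:limit}
It remains to prove Proposition \ref{prop:limit}. We use three textbook facts; see \cite[Chapters 2, 5 and 13]{BLM} and \cite[Section 4.4]{Ver}. In the first two, $X$ and $Y$ are centered Gaussian processes on a finite set $S$.
\begin{itemize}
\item[(G1)] If $\E X_\sigma^2\le s^2$ for all $\sigma$, then $\E\max X\le s\sqrt{2\log|S|}$, and for all $t>0$,
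\[
\prob(|\max X-\E\max X|\ge t)\le2e^{-t^2/(2s^2)}.
\]
\item[(G2)] (Slepian) If $\E X_\sigma X_\tau\le\E Y_\sigma Y_\tau$ for all $\sigma,\tau$, with equality when $\sigma=\tau$, then $\E\max X\ge\E\max Y$.
\item[(G3)] The operator norm of $W$ satisfies $\sup_N\E\|W\|^2<\infty$.
\end{itemize}

The next lemma shows that a small violation of the constraints changes the energy little. For $\sigma\in\{0,1\}^N$, let
\[
\Delta_q(\sigma)=|(\sigma,v)-\ell_N|+|(\sigma,\one)-k_N|.
\]

\begin{lem}\label{lem:round}
There is an absolute constant $C$ such that every random $\sigma\in\{0,1\}^N$, which may depend on $W$, satisfies
\[
\frac1N\E H_N(\sigma)\le g_N(q)+C\sqrt{\frac{\E\Delta_q(\sigma)}{N}}.
\]
\end{lem}

\begin{proof}
By flipping at most $\Delta_q(\sigma)$ coordinates inside $U$ and at most $\Delta_q(\sigma)$ outside $U$, we can turn $\sigma$ into some $\tau\in\Sigma_N(q)$. Then
\[
H_N(\sigma)-H_N(\tau)=(\sigma-\tau,W(\sigma+\tau))\le2\|W\|\sqrt{2N\Delta_q(\sigma)}.
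\]
The claim follows from the Cauchy--Schwarz inequality and (G3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
\emph{Existence.} Fix $n\ge2$, and for $N\ge n$ let $m=\lfloor N/n\rfloor$. Define $\Sigma_n(q)$ using a planted vector $v'\in\Sigma_n$, and let $S\subset\{0,1\}^N$ consist of the vectors $\sigma=(\sigma^1,\dots,\sigma^m,0,\dots,0)$ with every $\sigma^j\in\Sigma_n(q)$. Both $|mk_n-k_N|$ and $|m\ell_n-\ell_N|$ are at most $m+n$. We may therefore choose $v\in\Sigma_N$ within Hamming distance $m+n$ of $(v',\dots,v',0,\dots,0)$, and then $\Delta_q\le3(m+n)$ on $S$.

Let $H_n^1,\dots,H_n^m$ be independent copies of $H_n$, and put $Y(\sigma)=\sqrt{mn/N}\sum_jH_n^j(\sigma^j)$. For $\sigma,\tau\in S$, by \eqref{eq:cov} and the Cauchy--Schwarz inequality,
\[
\E H_N(\sigma)H_N(\tau)=\frac2N\Big(\sum_{j=1}^m(\sigma^j,\tau^j)\Big)^2\le\frac{2m}{N}\sum_{j=1}^m(\sigma^j,\tau^j)^2=\E Y(\sigma)Y(\tau).
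\]
Equality holds when $\sigma=\tau$, since every $(\sigma^j,\sigma^j)$ equals $k_n$. Applying (G2), and then Lemma \ref{lem:round} to the maximizer of $H_N$ on $S$, we get
\[
\Big(\frac{mn}{N}\Big)^{3/2}g_n(q)=\frac1N\E\max_SY\le\frac1N\E\max_SH_N\le g_N(q)+C\sqrt{\frac{3(m+n)}{N}}.
\]
Thus $g_n(q)\le\liminf_Ng_N(q)+C\sqrt{3/n}$ for every $n$. The sequence $g_N(q)$ is bounded by (G3), so letting $n\to\infty$ shows that it converges. Since $H_N(\sigma)$ has variance $2k^2/N\le2N$ on $\Sigma_N$, (G1) and the Borel--Cantelli lemma give $\frac1N\max_{\Sigma_N(q)}H_N\to g(q)$ almost surely. Hence $E(q)=g(q)+\lambda q^2$.

\emph{Continuity.} On $\Sigma_N(q')$ we have $\Delta_q\le N|q-q'|+1$. Lemma \ref{lem:round}, applied to the maximizer on this set, gives $g(q')\le g(q)+C\sqrt{|q-q'|}$ for all $q,q'\in[0,\rho]$. Also $g(\rho)=0$, because $\Sigma_N(\rho)=\{v\}$.

\emph{The maximum.} By permutation invariance, the almost surely unique maximizer $\hat\sigma$ of $H_N$ on $\Sigma_N$ is uniformly distributed on $\Sigma_N$. So $(\hat\sigma,v)$ is hypergeometric, with mean $k^2/N=N\rho^2+O(1)$ and variance at most $k$. It follows that $\E\Delta_{\rho^2}(\hat\sigma)=O(\sqrt N)$, and Lemma \ref{lem:round} shows that for every $q$,
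\[
g_N(q)\le\frac1N\E\max_{\Sigma_N}H_N\le g_N(\rho^2)+O(N^{-1/4}).
\]
This proves the two equalities in \eqref{eq:top}. The inequality there follows from (G1), with $s^2=2k^2/N$ and $|\Sigma_N|\le(eN/k)^k$.
\end{proof}

\end{document}
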